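\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\T}{\mathrm{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RO}{\mathrm{RO}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A short proof of the generalized spectral characterization of almost controllable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph of order $n$ is almost controllable if its walk matrix has rank $n-1$. Wang, Liu and Wang [European J. Combin., 96 (2021): 103348] showed that exactly two regular orthogonal matrices, both rational, carry such a graph to any graph with the same generalized spectrum. They also obtained an arithmetic criterion for an almost controllable graph with twin vertices to be determined by its generalized spectrum.

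We give short, self-contained proofs of both theorems. The first follows from one determinant identity. The second rests on the Cayley--Hamilton theorem, applied to the hyperplane orthogonal to an eigenvector. Its proof needs neither the first theorem, nor levels of rational matrices, nor congruences modulo $p^2$. The argument also covers some graphs without twins.

\medskip
\noindent\textbf{Keywords:} Generalized spectrum; Walk matrix; Almost controllable graph; Cayley--Hamilton theorem.

\medskip
\noindent\textbf{Mathematics Subject Classification:} 05C50
\end{abstract}

\section{Introduction}
All graphs in this paper are simple and have vertex set $\{1,\ldots,n\}$. We write $A(G)$ for the adjacency matrix of $G$, $e$ for the all-ones vector, $J$ for $ee^\T$, and $\varepsilon_1,\ldots,\varepsilon_n$ for the standard basis vectors. Two graphs are \emph{generalized cospectral} if they have the same spectrum and so do their complements. If this happens only for graphs isomorphic to $G$ when one of the two is $G$, then $G$ is \emph{determined by its generalized spectrum} (DGS). Let $\RO_n$ be the group of \emph{regular} orthogonal matrices, meaning real orthogonal matrices $Q$ with $Qe=e$. The subject starts from a theorem of Johnson and Newman.

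\begin{theorem}[\cite{JN}]\label{JN}
If $G$ and $H$ are generalized cospectral, then $Q^\T A(G)Q=A(H)$ for some $Q\in\RO_n$.
\end{theorem}

To prove that $G$ is DGS, one tries to show that $Q$ is a permutation matrix, using the arithmetic of the \emph{walk matrix}
\[
W(G)=[e,A(G)e,\ldots,A(G)^{n-1}e].
\]
Wang \cite{W13,W17} found a criterion of this kind for \emph{controllable} graphs, those with $\rank W(G)=n$. Wang, Liu and Wang \cite{WLW} then treated the \emph{almost controllable} graphs, those with $\rank W(G)=n-1$. Their two main results are Theorems \ref{two} and \ref{crit} below. The first says that there are exactly two choices of $Q$, both rational, and the second is a DGS criterion. Their proof of the criterion excludes each prime from the \emph{level} of $Q$, the least common denominator of its entries. For an odd prime $p$ this takes a case analysis of ranks and a lifting of null vectors to the modulus $p^2$. For $p=2$ it relies on the argument of \cite[Lemma 4.1]{W17}.

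For controllable graphs, Qiu et al.\ \cite{QWWZ} later found a shorter route: look for one polynomial $g$ with $g(A(G))e\equiv g(A(H))e\equiv0\pmod p$. For odd $p$ they search through the matrices $A(G)+tJ$. In \cite{WWZ,WTW}, such a polynomial is obtained by studying the invariant $\Phi_p(G;x)$, the greatest common divisor over $\F_p$ of the characteristic polynomials of $A(G)$ and $A(G)+J$. Recently Lin et al.\ \cite{Lin} simplified and extended the criterion of \cite{WLW}, in terms of $\Phi_p$ and the Smith normal form of an invertible modification of $W(G)$. We know that work only through the account in \cite{WSL}.

We take from \cite{QWWZ} the idea of a common polynomial $g$, and from \cite{W17} the choice of $g$ for $p=2$. The simplification comes from three observations.
\begin{itemize}
\item The two choices of $Q$ are distinguished by their determinants. This replaces the Binet--Cauchy computation and the use of main eigenvalues in \cite{WLW}.
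\item For odd $p$, the vector $g(A(H))e$, if nonzero, is itself an eigenvector whose existence forces it to vanish. So neither $A(G)+tJ$ nor $\Phi_p$ is needed.
\item For a graph with twins, the singular matrix $W(G)$ already controls $n-2$ rows of $Q$, and these force the other two. So the criterion needs no modified walk matrix, and not even the rationality of $Q$.
\end{itemize}

Sec.~2 collects the linear algebra that we use. Theorem \ref{two} is proved in Sec.~3. Theorem \ref{crit} is stated in Sec.~4 and proved in Sec.~5. The last section, on which these proofs do not depend, gives an example and recovers the criteria of Wang and of Lin et al.

\section{Preliminaries}
Throughout, $G$ and $H$ are generalized cospectral, $A=A(G)$, $B=A(H)$, $W=W(G)$, and $\chi$ is the characteristic polynomial of $A$ and of $B$. For completeness we recall the usual argument for Theorem \ref{JN}.

\begin{proof}[Proof of Theorem \ref{JN}]
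Let $P_\theta$ be the orthogonal projection onto the $\theta$-eigenspace of $A$. The spectra of $G$ and its complement determine
\[
\frac{\det(xI-A+J)}{\det(xI-A)}=1+e^\T(xI-A)^{-1}e=1+\sum_\theta\frac{\|P_\theta e\|^2}{x-\theta},
\]
and hence each $\|P_\theta e\|$. So there is an isometry from each eigenspace of $B$ onto the corresponding eigenspace of $A$ that matches the projections of $e$. Let $Q$ be the direct sum of these isometries.
\end{proof}

Any $Q$ as in Theorem \ref{JN} satisfies, for every $f\in\Z[x]$,
\begin{equation}\label{transfer}
f(B)e=Q^\T f(A)e\qquad\text{and hence}\qquad e^\T f(B)e=e^\T f(A)e.
\end{equation}

We write $N(M)$ for the nullspace of a matrix $M$, and $\rank_p M$ for its rank over $\F_p$. Two textbook facts will be used. The first follows by considering the first vector $A^re$ that depends linearly on its predecessors.

\begin{fact}\label{cyclic}
Over any field, let $r$ be the rank of $W$ and $U$ its column space. The first $r$ columns of $W$ form a basis of $U$. The space $U$ is $A$-invariant, and so is $U^\perp=N(W^\T)$, as $A$ is symmetric. The polynomials $f$ with $f(A)e=0$ are the multiples of a single monic polynomial of degree $r$.
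\end{fact}

The second concerns the Smith normal form (SNF). It is clear for diagonal matrices and is preserved by unimodular row and column operations.

\begin{fact}\label{snf}
Let the integral matrix $M$ have SNF $\diag(d_1,\ldots,d_r,0,\ldots,0)$, where $d_1\mid\cdots\mid d_r\ne0$. Then $\rank_pM$ is the number of $d_i$ not divisible by $p$. If $z$ is an integral vector in the real column space of $M$, then $d_rz$ is an integral combination of the columns of $M$.
\end{fact}

Our main tool is the next lemma. The factorization of the characteristic polynomial along an invariant subspace, on which it rests, is also used in \cite{WWZ}. The case $v^\T v=0$ is allowed.

\begin{lemma}\label{key}
Let $S$ be a symmetric matrix over a field, with characteristic polynomial $(x-\theta)h(x)$. If $Sv=\theta v$ and $e^\T v=0$ for some $v\ne0$, then $h(S)e=0$.
\end{lemma}
\begin{proof}
Since $v^\T S=\theta v^\T$, the hyperplane $v^\perp$ is $S$-invariant and $S$ acts as $\theta$ on the quotient by it. So $h$ is the characteristic polynomial of $S$ on $v^\perp$. As $e\in v^\perp$, the Cayley--Hamilton theorem gives $h(S)e=0$.
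\end{proof}

\section{Almost controllable graphs}
Let $\mathcal H_n$ be the set of almost controllable graphs of order $n$. The following matrices were introduced in \cite{WLW}.

\begin{definition}
Let $V(G)$ consist of the first $n-1$ columns of $W(G)$. Let $\xi(G)$ be the vector of cofactors of the last column of $W(G)$, so that
\[
\xi(G)^\T y=\det[V(G),y]\qquad\text{for all }y\in\R^n.
\]
For $\delta\in\{0,1\}$, put $W_\delta(G)=[V(G),\,(-1)^\delta2^{1-\lfloor n/2\rfloor}\xi(G)]$.
\end{definition}

Let $G\in\mathcal H_n$. By Fact \ref{cyclic}, the columns of $V(G)$ form a basis of the real hyperplane $U$. Hence $\xi(G)$ is a nonzero normal vector of $U$, and $W_\delta(G)$ is invertible. Let $\alpha$ be $\xi(G)$ divided by the greatest common divisor of its entries. Since $U^\perp$ is $A$-invariant, there is an integer $\lambda_1$ with
\begin{equation}\label{alpha}
A\alpha=\lambda_1\alpha,\qquad e^\T\alpha=0.
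\end{equation}
Thus the reflection $R=I-2\alpha\alpha^\T/(\alpha^\T\alpha)$ commutes with $A$ and fixes $e$. This reflection has been used before; see, for instance, \cite{WWG}.

\begin{theorem}[{\cite[Theorem 3]{WLW}}]\label{two}
Suppose that $G\in\mathcal H_n$ and that $H$ is generalized cospectral with $G$. Exactly two matrices $Q\in\RO_n$ satisfy $Q^\T A(G)Q=A(H)$, namely the rational matrices $Q_\delta=W_\delta(G)W_0(H)^{-1}$ for $\delta=0,1$.
\end{theorem}
\begin{proof}
Let $Q$ be a solution, with $\det Q=(-1)^\delta$. By \eqref{transfer} we have $QV(H)=V(G)$, so for every $y$,
\[
\xi(G)^\T Qy=\det[QV(H),Qy]=(-1)^\delta\xi(H)^\T y.
\]
Hence $Q\xi(H)=(-1)^\delta\xi(G)$, and so $QW_0(H)=W_\delta(G)$. Therefore $W_0(H)$ is invertible and $Q=Q_\delta$. Both determinants occur: Theorem \ref{JN} gives a solution $Q$, and $RQ$ is a solution with the opposite determinant.
\end{proof}

\section{The criterion for graphs with twins to be DGS}
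Wang's criterion for controllable graphs can be stated as follows.

\begin{theorem}[\cite{W17}]\label{wang}
If the SNF of $W(G)$ is $\diag(1,\ldots,1,2,\ldots,2,2b)$, with $\lceil n/2\rceil$ ones and with $b$ odd and square-free, then $G$ is DGS.
\end{theorem}

Now suppose that $G\in\mathcal H_n$ has a nontrivial automorphism. Its permutation matrix fixes every column of $W$, and hence a hyperplane, so it is the transposition of two vertices $\tau,\tau'$. These are the \emph{twins} of $G$. In this case $\alpha=\pm(\varepsilon_\tau-\varepsilon_{\tau'})$, and $\lambda_1$ is $-1$ if the twins are adjacent and $0$ if they are not.

\begin{definition}[\cite{WLW}]
The family $\mathcal F_n$ consists of the graphs $G\in\mathcal H_n$ that have a nontrivial automorphism and whose walk matrix has SNF
\begin{equation}\label{form}
\diag(\underbrace{1,\ldots,1}_{\lceil n/2\rceil},\underbrace{2,\ldots,2,2b,0}_{\lfloor n/2\rfloor}),\qquad b\text{ odd and square-free}.
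\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 5]{WLW}}]\label{crit}
Let $G\in\mathcal F_n$, with $b$ as in \eqref{form}. Suppose that for every prime $p\mid b$,
\begin{equation}\label{cond}
N(W^\T)\not\subset N(A-\lambda_1I)\quad\text{over }\F_p.
\end{equation}
Then $G$ is DGS. In particular, $G$ is DGS whenever $b=1$.
\end{theorem}

As in \cite{WLW}, Condition \eqref{cond} serves to provide a second eigenvalue.

\begin{proposition}\label{beta}
Under the hypotheses of Theorem \ref{crit}, for each prime $p\mid b$ there are $\lambda_0\in\F_p$ and a nonzero $\beta\in\F_p^n$ such that
\begin{equation}\label{second}
A\beta=\lambda_0\beta,\qquad e^\T\beta=0,\qquad\lambda_0\ne\lambda_1\quad\text{over }\F_p.
\end{equation}
\end{proposition}
\begin{proof}
Over $\F_p$, the space $N(W^\T)$ is an $A$-invariant plane that contains $\alpha$ and is orthogonal to $e$. As $\alpha^\T\alpha=2\ne0$, it meets the $A$-invariant hyperplane $\alpha^\perp$ in a line not containing $\alpha$. This line is spanned by an eigenvector $\beta$. If its eigenvalue were $\lambda_1$, then $A-\lambda_1I$ would vanish on the whole plane, contrary to \eqref{cond}.
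\end{proof}

\section{Proof of Theorem \ref{crit}}
By \eqref{form}, $\rank_pW=n-2$ for $p\mid b$, and $\rank_2W=\lceil n/2\rceil$. For each prime $p\mid2b$ we find a monic $g\in\F_p[x]$ of degree $\rank_pW$ such that
\begin{equation}\label{common}
g(A)e=g(B)e=0\quad\text{over }\F_p.
\end{equation}

\subsection{The case of odd $p$}
\begin{proposition}\label{odd}
If $G\in\mathcal H_n$ and \eqref{second} holds for some $\beta\neq0$, then \eqref{common} holds for a monic $g$ of degree $n-2$.
\end{proposition}
\begin{proof}
Let $m=\chi/(x-\lambda_1)\in\Z[x]$. By \eqref{alpha} and Lemma \ref{key} over $\R$, we have $m(A)e=0$, and then $m(B)e=0$ by \eqref{transfer}. Now work over $\F_p$. Write
\[
\chi=(x-\lambda_0)(x-\lambda_1)g,\qquad v=g(A)e,\qquad w=g(B)e.
\]
Since $m=(x-\lambda_0)g$, we have $Av=\lambda_0v$ and $Bw=\lambda_0w$.

Lemma \ref{key}, applied to $A$ and $\beta$, gives $(A-\lambda_1I)v=0$. As $\lambda_0\ne\lambda_1$, this means $v=0$. Then \eqref{transfer}, for an integral lift of $g$, gives $e^\T w=e^\T v=0$. If $w$ were nonzero, Lemma \ref{key} would apply to $B$ and $w$ and give $0=(B-\lambda_1I)w=(\lambda_0-\lambda_1)w$, a contradiction.
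\end{proof}

\subsection{The case $p=2$}
The next statement and its proof are due to Wang \cite{W17}; see also \cite{QWWZ}.

\begin{proposition}\label{even}
For $p=2$, \eqref{common} holds for a monic $g$ of degree $\lceil n/2\rceil$.
\end{proposition}
\begin{proof}
Modulo $2$, the matrix $A$ agrees with a skew-symmetric integral matrix, so its principal minors of odd order are even. Hence over $\F_2$, whichever of $\chi$ and $x\chi$ has even degree is of the form $g(x^2)=g(x)^2$, with $g$ monic of degree $\lceil n/2\rceil$. Let $M$ be $g(A)$ or $g(B)$. Then $M$ is symmetric, and $M^2=0$ by the Cayley--Hamilton theorem. Thus $(Me)_i=\sum_jM_{ij}=\sum_jM_{ij}^2=(M^2)_{ii}=0$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $H$ be generalized cospectral with $G$, and take $Q$ from Theorem \ref{JN}. We claim that
\begin{equation}\label{integral}
Q^\T z\in\Z^n\quad\text{for every }z\in\Z^n\text{ with }\alpha^\T z=0.
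\end{equation}
Such a $z$ lies in the real column space of $W$, so Fact \ref{snf} gives $f\in\Z[x]$ with $2bz=f(A)e$. Let $p$ be a prime factor of $2b$, and take $g$ from Propositions \ref{beta}--\ref{even}. Over $\F_p$ we have $f(A)e=g(A)e=0$ and $\deg g=\rank_pW$. So $g$ divides $f$ by Fact \ref{cyclic}, and hence $f(B)e\equiv0\pmod p$. Since $2b$ is square-free, $Q^\T z=f(B)e/(2b)$ is integral, as claimed.

Take $z=\varepsilon_i$ with $i\ne\tau,\tau'$. Then row $i$ of $Q$ is integral, with length $1$ and sum $1$, so it is a standard basis vector. Each of the two remaining rows is orthogonal to these $n-2$ rows, and so vanishes outside two positions. Its entries $s,t$ in those positions satisfy $s+t=s^2+t^2=1$, whence $\{s,t\}=\{0,1\}$. Therefore $Q$ is a permutation matrix, and $H$ is isomorphic to $G$.
\end{proof}

\section{An example and some extensions}
We first trace the argument on the tree of \cite[Example 1]{WLW}.

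\begin{example}
Let $G$ have edges $12,23,34,35$. Its twins are $4$ and $5$, the SNF of $W$ is $\diag(1,1,1,2,0)$, and $\chi=x^5-4x^3+2x$. Proposition \ref{even} gives $g=x^3$, so $B^3e$ has even entries. One checks that $2\varepsilon_1=(6I+4A-2A^2-A^3)e$. Hence $Q^\T\varepsilon_1=3e+2Be-B^2e-\frac12B^3e$ is integral.
\end{example}

\begin{remark}
The same proof gives Theorem \ref{wang}. There, for $p\mid b$, the line $N(W^\T)$ over $\F_p$ is spanned by an eigenvector, with eigenvalue $\lambda_0$ say. Writing $\chi=(x-\lambda_0)g$, we get $g(A)e=0$ from Lemma \ref{key}. The vector $w=g(B)e$ satisfies $Bw=\lambda_0w$ and $e^\T w=0$, so Lemma \ref{key} rules out $w\ne0$. The proof of \eqref{integral} now applies to every $z\in\Z^n$.
\end{remark}

For $G\in\mathcal H_n$ put $\ell_0=\alpha^\T\alpha/2$, as in \cite{WSL}. This is an integer because $e^\T\alpha=0$. It equals $1$ exactly when $R$ is a transposition, that is, when $G$ has twins. With one more step we can also handle prime $\ell_0$.

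\begin{theorem}\label{ext}
Let $G\in\mathcal H_n$ have a walk matrix with SNF \eqref{form}, and let $\ell_0$ be prime. If for every prime $p\mid b$ there are $\lambda_0$ and $\beta\ne0$ satisfying \eqref{second}, then $G$ is DGS.
\end{theorem}
\begin{proof}
The proof of \eqref{integral} used the twins only through Proposition \ref{beta}, so \eqref{integral} still holds. Choose $u\in\Z^n$ with $\alpha^\T u=1$. Let $q$ be a column of $Q$ and put $t=q^\T u$, which is rational by Theorem \ref{two}. The $i$-th entry of $y=q-t\alpha$ is $q^\T(\varepsilon_i-\alpha_iu)$, an integer by \eqref{integral}. As $e^\T y=1$, the number $y^\T y$ is odd. The unit vectors of the form $y+s\alpha$ are $q$ and $Rq$, and they correspond to the roots of
\[
\ell_0s^2+(\alpha^\T y)s+\tfrac12(y^\T y-1)\in\Z[s].
\]
This polynomial has the rational root $t$ and a prime leading coefficient, so by Gauss's lemma it has an integer root. Hence $q$ or $Rq$ is integral, and is therefore a standard basis vector.

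Suppose that neither $Q$ nor $RQ$ is integral. Then $Q$ has a column $\varepsilon_i$ with $\alpha_i\ne0$, and a nonintegral column $R\varepsilon_j$ with $\alpha_j\ne0$. Their orthogonality gives $\varepsilon_i^\T\varepsilon_j=\alpha_i\alpha_j/\ell_0$. This forces $i=j$ and $\ell_0=\alpha_i^2$, which is impossible for a prime. So $Q$ or $RQ$ is a permutation matrix, and each of them carries $A$ to $B$.
\end{proof}

\begin{remark}
Theorems \ref{crit} and \ref{ext} contain the criterion of Lin et al.\ \cite{Lin}; we may take $n\ge4$, as all smaller graphs are DGS. In the form \cite[Theorem 1.8]{WSL}, that criterion assumes the following:
\begin{itemize}
\item[(i)] $\det W_0(G)=\pm2^{\lfloor n/2\rfloor}\ell_0b^2$, with $b$ odd and square-free;
\item[(ii)] $\ell_0$ is $1$ or an odd prime not dividing $b$;
\item[(iii)] $\Phi_p(G;x)$ has at least two distinct roots in $\overline{\F}_p$ for each prime $p\mid b$.
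\end{itemize}
Since $m(A)e=0$, the last column of $W$ is an integral combination of the others. So $\xi(G)=\pm D\alpha$, where $D$ is the product of the nonzero invariant factors of $W$. Then $\det W_0(G)=2^{2-\lfloor n/2\rfloor}\ell_0D^2$, and (i) gives $D=2^{\lfloor n/2\rfloor-1}b$. As $\rank_2W\le\lceil n/2\rceil$ by Proposition \ref{even}, the SNF of $W$ is \eqref{form}.

By (iii), $\Phi_p$ has a root $\lambda_0\ne\lambda_1$, and $A$ has a $\lambda_0$-eigenvector orthogonal to $e$ \cite[Sec.~2]{WSL}. Thus $\lambda_0$ and $\lambda_1$ are the eigenvalues of $A$ on the plane $N(W^\T)$. It follows that $\lambda_0\in\F_p$ and that \eqref{cond} and \eqref{second} hold. In (ii), the requirements that the prime $\ell_0$ be odd and not divide $b$ are not needed.
\end{remark}

\end{document}
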